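\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\mass}{\mathbf m}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The homotopy type of spaces of planar convex partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C20, 55R80; Secondary 52A38, 54C55}

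\begin{abstract}
We show that the space of all partitions of a planar convex body into $n$ convex pieces of equal area is homotopy equivalent to the configuration space of $n$ points in the plane. The same is true for any convex domain, any probability measure of full support that vanishes on lines, and any prescribed positive masses. It is also true for the Le\'on--Ziegler space of all convex $n$-partitions of the plane. The proof rests on a proper function on a manifold of convex packings that has no critical point below its maximum. We also show that the map sending a partition to its vector of masses is a fibration.
\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

Let $\Omega\subset\R^2$ be a nonempty open convex set, possibly the whole plane, and let $n\geq2$. A \textbf{convex packing} of $\Omega$ is a list $P=(P_1,\dots,P_n)$ of nonempty, pairwise disjoint, open convex subsets of $\Omega$, called \emph{cells}. It is a \textbf{convex partition} if the closures of the cells cover $\Omega$. Convex partitions occur in optimal transport, computational geometry and fair division; the survey of Rold\'an-Pensado and Sober\'on~\cite{RS} gives background.

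Fix a Borel probability measure $\mu$ on $\Omega$ that is positive on nonempty open sets and zero on lines. Normalized area on a bounded domain is the basic example. The distance between two packings is
\[
d(P,P')=\sum\nolimits_{i=1}^n\mu(P_i\mathbin{\triangle}P_i').
\]
We write $\cC(\Omega,n)$ for the space of convex partitions. Its topology does not depend on $\mu$ (see Lemma~\ref{L-3-1}). Let $\Delta=\{t\in\R^n: t_i>0,\ \sum t_i=1\}$. The \textbf{mass map} and its fibers are
\[
\mass\colon\cC(\Omega,n)\to\Delta,\quad \mass(P)=\big(\mu(P_1),\dots,\mu(P_n)\big),\qquad \cE(\mu,t)=\mass^{-1}(t).
\]
For $t=(1/n,\dots,1/n)$ we obtain the space $\cE_n(\mu)$ of \textbf{equipartitions}.

Let $F(\R^2,n)$ be the configuration space of $n$ distinct labeled points in the plane. The barycenters of the cells of a packing $P$ form a point $b(P)\in F(\R^2,n)$. We take barycenters with respect to the weight $e^{-|x|^2}dx$, so that unbounded cells are allowed. Any other continuous choice of a point in each cell gives a homotopic map.

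Interest in these spaces comes from the question of Nandakumar and Ramana Rao~\cite{NR} whether every convex polygon can be cut into $n$ convex pieces of equal area and equal perimeter. It was answered for $n=3$ by B\'ar\'any, Blagojevi\'c and Sz\H ucs~\cite{BBS}, for prime powers by Karasev, Hubard and Aronov~\cite{KHA} and by Blagojevi\'c and Ziegler~\cite{BZ}, and for all $n$ by Akopyan, Avvakumov and Karasev~\cite{AAK}. These proofs use special families of partitions, such as fans and power diagrams. Le\'on and Ziegler~\cite{Leon,LZ} began the study of the space of all convex partitions. The following statement collects the planar cases of the results closest to ours.

\begin{theorem}[\cite{BZ,LZ}]\label{T-1-1}
With the notation above:
\begin{itemize}
\item[$(i)$] $\cC(\R^2,n)$ is a finite union of pieces parametrized by semialgebraic sets, and it is compactified by allowing empty cells.
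\item[$(ii)$] If $\mu$ is absolutely continuous, each $x\in F(\R^2,n)$ is the list of sites of a unique power diagram $\operatorname{pow}(x)\in\cE_n(\mu)$. The maps
\[
\operatorname{pow}\colon F(\R^2,n)\to\cE_n(\mu),\qquad b\colon\cE_n(\mu)\to F(\R^2,n)
\]
are continuous and equivariant under the symmetric group $\mathfrak S_n$.
\end{itemize}
\end{theorem}

Here a power diagram with sites $x_1,\dots,x_n$ assigns a point $y$ to the index that minimizes $|y-x_i|^2-w_i$, for suitable weights $w_i$. The existence of the weights goes back to optimal transport; see~\cite{AHA}.

Maps in both directions suffice for questions about the existence of equivariant maps, but they do not determine the space. Many equipartitions are not power diagrams; some are parametrized by Blagojevi\'c and Sadovek~\cite{BS}. The problem of understanding the full spaces is put forward in~\cite{LZ}; see also~\cite{Leon,Ziegler}. At the level of homotopy it reads: \emph{What is the homotopy type of $\cC(\R^2,n)$? Are $\operatorname{pow}$ and $b$ homotopy inverses?} To our knowledge, it was not known for general $n$ even whether the equal-area partitions of a square form a connected space. Our main results answer these questions.

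\begin{theorem}\label{T-1-2}
For all $\Omega$, $\mu$, $n$ as above and every $t\in\Delta$:
\begin{itemize}
\item[$(i)$] $\cE(\mu,t)$ is a compact absolute neighborhood retract (ANR).
\item[$(ii)$] The map $b\colon\cE(\mu,t)\to F(\R^2,n)$ is a homotopy equivalence.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T-1-3}
For all $\Omega$, $\mu$, $n$ as above:
\begin{itemize}
\item[$(i)$] $\cC(\Omega,n)$ is an ANR, and $b\colon\cC(\Omega,n)\to F(\R^2,n)$ is a homotopy equivalence.
\item[$(ii)$] The mass map $\mass\colon\cC(\Omega,n)\to\Delta$ is a Hurewicz fibration.
\end{itemize}
\end{theorem}

\begin{remark}
No partition is excluded. Cells need not meet side to side, and any number of them may meet at a point. We assume no regularity of $\partial\Omega$, and $\mu$ may be singular. The proofs use planarity in an essential way, and we make no claim in higher dimensions.
\end{remark}

Our method is to realize the partitions as the maximum set of a function on a larger space and to apply Morse theory. Let $W$ be a finite-dimensional, locally compact polyhedron, let $\pi\colon W\to Y$ be a continuous map onto a metric space, and let $f\colon Y\to(0,1]$ be continuous. We also write $f$ for $f\circ\pi$, and put
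\[
W_s=\{w\in W:f(w)\geq s\},\qquad Z=\{y\in Y:f(y)=1\}.
\]
A \emph{$\delta$-ascent} of a set $A\subset W$ is a homotopy $\varphi\colon A\times[0,1]\to W$ such that
\[
\varphi(w,0)=w,\qquad f(\varphi(w,\lambda))\geq f(w)-\delta,\qquad f(\varphi(w,1))\geq1-\delta
\]
for all $w$ and $\lambda$.

\begin{definition}\label{D-1-5}
We call $f$ a \textbf{controlled Lyapunov function} if it has three properties.
\begin{itemize}
\item[\textbf{(a1)}] $W_s$ is compact for every $s>0$.
\item[\textbf{(a2)}] Every compact subset of $W$ has a $\delta$-ascent for every $\delta>0$.
\item[\textbf{(a3)}] For $z\in Z$ and $\varepsilon>0$ there is a neighborhood $U\subset Y$ of $z$ such that, for every $\delta>0$, the set $\pi^{-1}(U)$ has a $\delta$-ascent with values in $\pi^{-1}(B(z,\varepsilon))$.
\end{itemize}
\end{definition}

An \emph{approximate section} is a continuous map $\sigma\colon Z\times(0,1]\to W$ such that $\pi\sigma(z,\alpha)\to z$ uniformly as $\alpha\to0$.

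\begin{theorem}\label{T-1-6}
Let $f$ be a controlled Lyapunov function.
\begin{itemize}
\item[$(i)$] For $0<s<1$, the inclusion $\{f>s\}\subset W$ is a homotopy equivalence.
\item[$(ii)$] For some $s<1$ there is a continuous map $r\colon W_s\to Z$ with $r=\pi$ on $W_1$.
\item[$(iii)$] Suppose that there is an approximate section. Let $b$ be a continuous map from $Y$ to an open subset $F$ of a Euclidean space such that $b\pi\colon W\to F$ is a homotopy equivalence. Then $Z$ is a compact ANR and $b\colon Z\to F$ is a homotopy equivalence.
\end{itemize}
\end{theorem}

We describe packings by separating lines, as in~\cite{LZ}. An \textbf{arrangement} $H$ is a family of affine functions
\[
a_{ij}(x)=h_{ij}-\langle u_{ij},x\rangle,\qquad u_{ij}\in S^1,\quad a_{ji}=-a_{ij}\quad(i\neq j).
\]
It determines lines $L_{ij}=\{a_{ij}=0\}$ and pairwise disjoint convex sets
\[
Q_i(H)=\bigcap\nolimits_{j\neq i}\{a_{ij}>0\},\qquad P_i(H)=\Omega\cap Q_i(H).
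\]
The arrangements for which every $P_i(H)$ is nonempty form an open subset $X$ of $(S^1\times\R)^{\binom n2}$. Let $\cP$ be the space of packings $P(H)$ with $H\in X$. If the lines of $H$ separate the corresponding cells of a partition $P$, then $P(H)=P$. Hence $\cC(\Omega,n)\subset\cP$.

\begin{theorem}\label{T-1-7}
Let $T\subset\Delta$ be a point or a closed simplex. Put $W=X\times T$ and $\pi(H,t)=(P(H),t)$, and give $Y=\cP\times T$ the sum metric. Then
\[
f(P,t)=\min_{1\leq i\leq n}\frac{\mu(P_i)}{t_i}
\]
is a controlled Lyapunov function.
\end{theorem}

Note that $f(P,t)=1$ exactly when $P$ is a partition with masses $t$. Thus $Z$ is identified with $\mass^{-1}(T)$.

The geometric reason for \textbf{(a2)} is that a convex packing which leaves a hole can be moved so that all its cells gain mass. Excluding critical points of a proper function by means of expansive motions is a technique from linkage theory; see Connelly, Demaine and Rote~\cite{CDR}, Cantarella et al.~\cite{CDIO}, and Ba and Zhou~\cite{BaZ}. Our treatment of a minimum of finitely many functions follows the Morse theory for hard spheres of Baryshnikov, Bubenik and Kahle~\cite{BBK}. For \textbf{(a3)} we show that the motion can be chosen so that the separating lines hardly turn.

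We record two consequences.

\begin{corollary}\label{C-1-8}
The spaces $\cE(\mu,t)$ and $\cC(\Omega,n)$ are Eilenberg--Mac\,Lane spaces for the pure braid group on $n$ strands, with Poincar\'e polynomial $\prod_{k=1}^{n-1}(1+kq)$. The map $b\colon\cE_n(\mu)\to F(\R^2,n)$ is an $\mathfrak S_n$-equivariant homotopy equivalence. If $\mu$ is absolutely continuous, $\operatorname{pow}$ is an equivariant homotopy inverse.
\end{corollary}

\begin{corollary}\label{C-1-9}
Let $P,P'\in\cC(\Omega,n)$, and let $t(\lambda)$ be a path in $\Delta$ from $\mass(P)$ to $\mass(P')$. Then $P$ can be deformed into $P'$ through convex partitions with masses $t(\lambda)$. In particular, any two partitions of a convex body into $n$ convex pieces of equal area are joined by a path of such partitions.
\end{corollary}

In \S\ref{S-2} we prove Theorem~\ref{T-1-6}. In \S\ref{S-3} we construct expansive motions of packings and verify \textbf{(a1)} and \textbf{(a2)}. In \S\ref{S-4} we work near a fixed partition and complete the proof of Theorem~\ref{T-1-7}. The main theorems and their corollaries are deduced in \S\ref{S-5}. Open questions are listed in \S\ref{S-6}, and two routine lemmas are proved in \S\ref{S-7}.

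We use three standard facts about separable metric spaces. A space that is locally an ANR is an ANR~\cite{Hanner}. A compact space is an ANR if, for every $\varepsilon>0$, its identity is $\varepsilon$-homotopic to a map that factors through an ANR~\cite{Hanner}. An ANR has the homotopy type of a CW complex~\cite{Milnor}, so Whitehead's theorem applies to it.

\section{Morse theory for controlled Lyapunov functions}\label{S-2}

This section proves Theorem~\ref{T-1-6}. Conditions \textbf{(a1)} and \textbf{(a2)} describe the neighborhoods of the maximum set, but they do not prevent that set from being wild. Condition \textbf{(a3)} lets us pass to the limit.

\subsection{Patching local ascents}

\begin{lemma}\label{L-2-1}
For every $\varepsilon>0$ there is $s<1$ with the following property. For every $s'<1$ there is a continuous map $G\colon W_s\to W_{s'}$ that fixes $W_1$ pointwise and satisfies $\dist(\pi G(w),\pi(w))\leq\varepsilon$ for all $w$.
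\end{lemma}

\begin{proof}
The set $Z=\pi(W_1)$ is compact. By \textbf{(a3)} and a Lebesgue number argument, for each $\varepsilon'>0$ there is $\kappa(\varepsilon')\in(0,\varepsilon')$ such that, for all $z\in Z$ and $\delta>0$, the set $\pi^{-1}B(z,\kappa(\varepsilon'))$ has a $\delta$-ascent in $\pi^{-1}B(z,\varepsilon')$. Let $N=\dim W$ and define
\[
\varepsilon_{N+1}=\varepsilon,\qquad \varepsilon_q=\tfrac12\kappa(\varepsilon_{q+1}/2)\quad(q=N,\dots,0).
\]
By \textbf{(a1)} we may choose $s<1$ so that $\pi(W_s)$ lies within $\varepsilon_0/2$ of $Z$.

Take the open stars of the vertices in the barycentric subdivision of a fine triangulation of $W$, and keep those that meet $W_s$. They form finite families $\mathcal V_0,\dots,\mathcal V_N$, each consisting of pairwise disjoint sets, and each star $V$ satisfies $\pi(V)\subset B(z_V,\varepsilon_0)$ for some $z_V\in Z$. Put $\delta=(1-s')/(N+2)$. Choose continuous functions $\chi_V\colon W_s\to[0,1]$, supported in $V$ and zero on $W_1$, such that at each point with $f\leq1-\delta$ at least one of them equals $1$. For $V\in\mathcal V_q$, let $\varphi_V$ be a $\delta$-ascent of $\pi^{-1}B(z_V,2\varepsilon_q)$ in $\pi^{-1}B(z_V,\varepsilon_{q+1}/2)$.

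Let $G_0$ be the inclusion of $W_s$ in $W$. Define
\[
G_{q+1}(w)=\varphi_V\big(G_q(w),\chi_V(w)\big)\quad\text{if } w\in V\in\mathcal V_q,
\]
and $G_{q+1}(w)=G_q(w)$ otherwise. If $\dist(\pi G_q,\pi)\leq\varepsilon_q$, then this map is well defined and continuous, and
\[
\dist(\pi G_{q+1},\pi)\leq\varepsilon_{q+1}/2+\varepsilon_0\leq\varepsilon_{q+1}.
\]
So the induction proceeds, and we set $G=G_{N+1}$. Each step lowers $f$ by at most $\delta$, and each point has $f\geq1-\delta$ at some stage. Hence $f\circ G\geq s'$.
\end{proof}

\subsection{The maximum set}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-1-6}}]
Consider a map of pairs $(D^k,\partial D^k)\to(W,\{f>s\})$. For small $\delta$, a $\delta$-ascent of its image deforms it, as a map of pairs, into $\{f>s\}$. Whitehead's theorem gives $(i)$.

For $(ii)$, choose numbers $s_k$ increasing to $1$ such that Lemma~\ref{L-2-1} holds for $\varepsilon=2^{-k}$ and $s=s_k$. Let $G^k\colon W_{s_k}\to W_{s_{k+1}}$ be the resulting maps. The maps $\pi\circ G^k\circ\dots\circ G^1$ are uniformly Cauchy and take values in the compact set $\pi(W_{s_1})$. Their limit $r$ is continuous, takes values in $Z$, and equals $\pi$ on $W_1$.

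We turn to $(iii)$. The maps $br$ and $b\pi$ agree on the compact set $W_1$. By \textbf{(a1)}, for $s$ close to $1$ the linear homotopy between them stays in $F$ on $O=\{f>s\}\subset W$. By $(i)$, the map $br\colon O\to F$ is a homotopy equivalence. In particular, $r\colon O\to Z$ has a left homotopy inverse.

For small $\alpha$, the map $\sigma(\cdot,\alpha)$ takes values in $O$. If $(z_k,\alpha_k)\to(z,0)$, then $\sigma(z_k,\alpha_k)$ stays in a compact set. Each of its limit points $w$ satisfies $\pi(w)=z$, and hence $r(w)=z$. So $r\sigma$ extends continuously to $\alpha=0$ by the identity of $Z$. This gives arbitrarily small homotopies from the identity to maps that factor through $O$, so $Z$ is an ANR. It also gives a right homotopy inverse of $r$. Therefore $r$ is a homotopy equivalence, and so is $b|_Z$.
\end{proof}

\begin{remark}\label{R-2-2}
The map $r$ is a limit of compositions of the ascents in \textbf{(a3)}. In the setting of Theorem~\ref{T-1-7} these will fix the coordinate $t$, so that $r(H,t)\in\cE(\mu,t)$.
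\end{remark}

\section{Spaces of convex packings}\label{S-3}

From now on $W$, $Y$, $\pi$ and $f$ are as in Theorem~\ref{T-1-7}.

\subsection{The manifold of arrangements}

\begin{lemma}\label{L-3-1}
The space $X$ has the following properties.
\begin{itemize}
\item[$(i)$] The map $H\mapsto P(H)$ is continuous, and for $c>0$ the set of all $H$ with $\min_i\mu(P_i(H))\geq c$ is compact.
\item[$(ii)$] If $P(H^k)\to P^0$ in $\cP$, then a subsequence of $H^k$ converges to some $H^0\in X$ with $P(H^0)=P^0$. Hence $\cP$ has the quotient topology, and $b$ is continuous on $\cP$.
\item[$(iii)$] The map $H\mapsto b(P(H))$ is a homotopy equivalence $X\to F(\R^2,n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Continuity holds on all of $(S^1\times\R)^{\binom n2}$ by dominated convergence, because $\mu$ vanishes on lines. If every cell has mass at least $c$, then every line $L_{ij}$ meets a fixed disc of mass greater than $1-c$. This proves $(i)$, and $(ii)$ follows.

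Let $x_1,\dots,x_n$ be distinct points of $\Omega$. An arrangement with $x_i\in P_i(H)$ for all $i$ is specified by two free parameters for each pair. They are the point where $L_{ij}$ crosses the open segment $x_ix_j$, and the angle in $(-\pi/2,\pi/2)$ from $x_j-x_i$ to $u_{ij}$. Let $V(x)$ be the arrangement of perpendicular bisectors. Linear interpolation of the parameters joins $H$ to $V(b(P(H)))$. Conversely, $x$ is joined linearly to $b(P(V(x)))$, since the two $i$-th points lie in the same convex cell. So $b\circ P$ is a homotopy equivalence to the configuration space of $\Omega$, whose inclusion in $F(\R^2,n)$ is a homotopy equivalence.
\end{proof}

The masses $\mu(P_i(H))$ need not have derivatives, so we approximate $\mu$. A \emph{test measure} is a probability measure $\nu=\rho\,dx$ such that $\rho$ is continuous on $\R^2$ and $K=\{\rho>0\}$ is a bounded open convex subset of $\Omega$. Put
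\[
f_\nu(H,t)=\min\nolimits_i\nu(P_i(H))/t_i,
\]
and call an index \emph{active} at $(H,t)$ if it attains this minimum. As above, the sets $\{f_\nu\geq s\}$ with $s>0$ are compact.

\begin{lemma}\label{L-3-2}
For every $\delta>0$ there is a test measure $\nu$ with $|f-f_\nu|\leq\delta$ on $W$.
\end{lemma}

For a tangent vector $\xi$ to $X$ at $H$, let $\xi_{ij}=-\xi_{ji}$ be the derivative of $a_{ij}$ along $\xi$. On $L_{ij}$ it is the velocity of that line in the direction $u_{ij}$. Giving $\xi$ is the same as giving an arbitrary affine function on $L_{ij}$ for each pair $i<j$. Define
\[
D_i(H,\xi)=\int_{\partial Q_i(H)}\min\{\xi_{ij}(x):a_{ij}(x)=0\}\,\rho(x)\,ds.
\]
The minimum is needed because several of the lines may coincide.

\begin{lemma}\label{L-3-3}
The right derivative of $\nu(P_i)$ along a smooth curve in $X$ with velocity $\xi$ is $D_i(H,\xi)$. The function $D_i$ is lower semicontinuous in $(H,\xi)$, and it is concave and positively homogeneous in $\xi$.
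\end{lemma}

Both lemmas are proved in \S\ref{S-7}. We call $\xi$ \textbf{expansive} at $(H,t)$ if $D_i(H,\xi)>0$ for every active index $i$.

\subsection{Pressures in equilibrium}

The obstruction to an expansive vector is a system of pressures in the cells that exerts no net force on any wall. The next lemma excludes it. Pressures have been used to prescribe areas in rectangular layouts; see Felsner~\cite{Felsner}. For constant density and nondegenerate tilings, the lemma corresponds to the full rank of the Kasteleyn matrix, which Kenyon~\cite{Kenyon} derives from the existence of a dimer cover. We give a direct argument that covers all degenerate cases.

\begin{lemma}\label{L-3-4}
Consider finitely many pairwise disjoint open segments in $K$. Let $p$ be a locally constant function on the complement in $K$ of their closures. For each segment $c$, choose a normal direction, and let the step function $g_c$ on $c$ be the jump of $p$ across $c$. If $\int_cg_c\,\rho\,ds=0$ for every $c$, then $p$ is constant.
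\end{lemma}

\begin{proof}
Discard the segments with $g_c\equiv0$. If none remain, then $p$ is constant. Suppose that some remain. Let $g_c^-$ and $g_c^+$ be the values of $g_c$ near the two ends of $c$, and let $V(c)$ be the sum of the absolute values of the jumps of $g_c$. Since $\rho>0$, the function $g_c$ takes both signs. Hence
\begin{equation}\label{E-3-1}
V(c)\geq|g_c^-|+|g_c^+|,
\end{equation}
and the inequality is strict if $g_c^-=0$ or $g_c^+=0$.

Let $x\in c$. The jumps of $p$ along a small circle about $x$ sum to zero, and no other segment contains $x$. So the absolute jump of $g_c$ at $x$ is at most the sum of the numbers $|g_{c'}^\pm|$ over the ends of segments located at $x$. Each end lies on at most one segment. Summing over $c$ and $x$ gives
\begin{equation}\label{E-3-2}
\sum\nolimits_cV(c)\leq\sum\nolimits_c\big(|g_c^-|+|g_c^+|\big).
\end{equation}
This inequality is strict if some end with nonzero value lies on no segment.

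An extreme point of the closed convex hull of the remaining segments is an end that lies on none of them. If the value at this end is zero, then~\eqref{E-3-1} is strict for its segment. Otherwise~\eqref{E-3-2} is strict. In both cases we have a contradiction.
\end{proof}

\subsection{Expansive motions}\label{S-3-3}

For use in \S\ref{S-4}, we allow constraints on the directions of the lines. A \emph{box} is a set
\[
\cB=\{H\in X:u_{ij}\in I_{ij}\text{ for all }i\neq j\},
\]
where each $I_{ij}=-I_{ji}$ is the whole circle or a closed arc of length in $(0,2\pi)$. A tangent vector at $H\in\cB$ is \emph{admissible} if it turns no $u_{ij}$ outward at an endpoint of $I_{ij}$.

Fix a test measure and $H\in\cB$. Write $\Rot_\phi$ for the counterclockwise rotation by $\phi$, and put $\tau_{ij}=\Rot_{\pi/2}u_{ij}$. The \emph{side} $e_{ij}$ is the interior, relative to $L_{ij}$, of $K\cap L_{ij}\cap\overline{Q_i(H)}$. It is an open segment or is empty.

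Call a pair $\{i,j\}$ \emph{split} if $e_{ij}$ and $e_{ji}$ are nonempty and disjoint. Its \emph{gap} is the closed segment of $L_{ij}$ between them, which may be a single point. Choose $z$ in the gap. For one choice of sign, the velocity
\begin{equation}\label{E-3-3}
\xi_{ij}(x)=\pm\langle\tau_{ij},z-x\rangle
\end{equation}
satisfies $\xi_{ij}>0$ on $e_{ij}$ and $\xi_{ji}>0$ on $e_{ji}$. Thus a rotation of $L_{ij}$ about $z$ moves the line away from both cells. The rotation is counterclockwise exactly when $e_{ij}$ precedes $e_{ji}$ in the direction $\tau_{ij}$. A split pair is \emph{jammed} if this rotation is not admissible.

On each line of the arrangement, form the union of all sides and all gaps of jammed pairs that belong to that line. We call the connected components of these unions \textbf{bars}. They are open segments in $K$. We note that
\begin{equation}\label{E-3-4}
\text{two sides on different lines never meet.}
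\end{equation}
For sides of one cell this follows from convexity. For sides of different cells, a common point would make the cells overlap.

\begin{proposition}\label{P-3-5}
Let $(H,t)\in\cB\times T$ satisfy $0<f_\nu(H,t)<1$. If the bars of $H$ are pairwise disjoint, then there is an admissible expansive vector at $(H,t)$.
\end{proposition}

\begin{proof}
Choose a unit normal $n_c$ for each bar $c$. Given real numbers $v=(v_c)$, assign to a side $e=e_{ij}\subset c$ the outward velocity $v_{i,e}=v_c\langle n_c,u_{ij}\rangle$. Define a linear map $M$ with values in $\R^n$ by
\[
(Mv)_i=\sum\nolimits_e v_{i,e}\int_e\rho\,ds,
\]
where $e$ runs over the distinct nonempty sides of the $i$-th cell.

Suppose that $(p_1,\dots,p_n)$ is orthogonal to the image of $M$. Let $p$ be the function on $K$ that equals $p_i$ on the $i$-th cell and $0$ outside the cells. With the appropriate sign for the jumps,
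\[
0=\sum\nolimits_ip_i(Mv)_i=\sum\nolimits_cv_c\int_cg_c\,\rho\,ds\qquad\text{for all }v.
\]
By Lemma~\ref{L-3-4}, $p$ is constant. Every cell meets $K$, so $p_1=\dots=p_n$. If $\sum_i\nu(P_i)<1$, this common value is $0$, and $M$ is surjective. If $\sum_i\nu(P_i)=1$, the image of $M$ contains all vectors with coordinate sum zero, and some index is inactive because $f_\nu<1$. In either case there is $v$ with $(Mv)_i>0$ for all active $i$.

We now move the lines. If a pair $\{i,j\}$ is jammed or is not split, its nonempty sides lie in a single bar $c$, and we translate $L_{ij}$ with velocity $v_cn_c$. If both sides are empty, we keep the line fixed. For each remaining pair we use the velocity~\eqref{E-3-3} multiplied by $R>0$. The resulting vector $\xi^R$ is admissible.

On a side $e$ of the $i$-th cell, each $\xi^R_{ij}$ with $e_{ij}=e$ either equals $v_{i,e}$, or is positive and tends pointwise to $+\infty$ with $R$. By Fatou's lemma,
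\[
\liminf_{R\to\infty}D_i(H,\xi^R)\geq(Mv)_i.
\]
Hence $\xi^R$ is expansive for large $R$.
\end{proof}

\subsection{Constructing ascents}

\begin{lemma}\label{L-3-6}
Let $A\subset\cB\times T$ be compact, and suppose that there is an admissible expansive vector at each point of $A$. Then there is a flow on $W$ that fixes $t$, preserves $\cB\times T$ in forward time, and does not decrease $f_\nu$. Moreover, the right derivative of $f_\nu$ along the flow is bounded below on $A$ by a constant $c>0$.
\end{lemma}

\begin{proof}
For $w\in A$, extend an admissible expansive vector at $w$ to a vector field $\xi_w$ that is constant in the standard coordinates of $(S^1\times\R)^{\binom n2}$. Near $w$, no new index becomes active and no $u_{ij}$ reaches a new endpoint of $I_{ij}$. By lower semicontinuity, $w$ has a neighborhood on which $\xi_w$ is expansive, and on which it turns no $u_{ij}$ outward at an endpoint.

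Cover $A$ by finitely many such neighborhoods. Let $\xi=\sum\chi_w\xi_w$, where the $\chi_w\geq0$ are smooth functions with compact support in these neighborhoods and positive sum on $A$. The flow of $\xi$ is complete and preserves $\cB\times T$ in forward time. By Lemma~\ref{L-3-3}, the right derivative of $f_\nu$ along it is the minimum of $D_i(H,\xi)/t_i$ over the active indices. By concavity and homogeneity, this is nonnegative everywhere and positive on $A$. It is lower semicontinuous, so it has a positive minimum on $A$.
\end{proof}

\begin{proposition}\label{P-3-7}
The function $f$ satisfies {\rm\textbf{(a1)}} and {\rm\textbf{(a2)}}.
\end{proposition}

\begin{proof}
Lemma~\ref{L-3-1} gives \textbf{(a1)}. Let $A_0\subset W$ be compact. We may assume $\delta<\min_{A_0}f$. Choose a test measure with $|f-f_\nu|\leq\delta/2$, and take $\cB=X$. No pair is jammed, so the bars are pairwise disjoint by~\eqref{E-3-4}. Proposition~\ref{P-3-5} and Lemma~\ref{L-3-6} apply to $A=\{\delta/2\leq f_\nu\leq1-\delta/2\}$. Every orbit from $A_0$ reaches $\{f_\nu\geq1-\delta/2\}$ by time $1/c$. The flow up to that time, reparametrized by $[0,1]$, is a $\delta$-ascent.
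\end{proof}

\section{Packings near a convex partition}\label{S-4}

Fix a partition $P^0$. To prove \textbf{(a3)} we confine the flow to a box adapted to $P^0$. We show first that the box creates no critical points near $P^0$, and then that an orbit in the box cannot drift away.

The \emph{edges} of a partition $P$ are the relative interiors of those sets $\Omega\cap\overline{P_i}\cap\overline{P_j}$ that have positive length. Its \emph{vertices} are the points of $\Omega$ in the closures of at least three cells. Each end of an edge is a vertex, lies on $\partial\Omega$, or lies at infinity. Consecutive edges at a vertex form an angle of at most $\pi$. Each cell is cut out of $\Omega$ by the lines of its edges.

Let $C_i$ be the closure of $P_i^0$ in $\R^2$. Compactify the plane by adding the circle of directions, and let $\widehat C_i$ be the union of $C_i$ with its recession directions. We say that $i$ and $j$ \emph{touch} if $\widehat C_i\cap\widehat C_j\neq\emptyset$. The separating normals
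\[
N_{ij}=\Big\{u\in S^1:\sup_{x\in C_i}\langle u,x\rangle\leq\inf_{x\in C_j}\langle u,x\rangle\Big\}
\]
form a closed arc of length less than $\pi$, possibly a point. For $0\leq\eta\leq1/2$, put
\[
\cB_\eta=\{H\in X:\dist(u_{ij},N_{ij})\leq\eta\text{ whenever $i$ and $j$ touch}\},
\]
where distances on $S^1$ are angles. For $\eta>0$ this is a box. The following facts are immediate from the definitions.
\begin{itemize}
\item[\textbf{(f1)}] If $H^k\to H^0$ and $P(H^0)=P^0$, then every limit of points $x^k\in\overline{P_i(H^k)}$ lies in $\widehat C_i$.
\item[\textbf{(f2)}] If $z\in C_i\cap C_j$, then every line separating $P_i^0$ from $P_j^0$ passes through $z$, and $N_{ij}$ consists of outer normals of $C_i$ at $z$.
\item[\textbf{(f3)}] If $P_i^0$ and $P_j^0$ share an edge or a recession direction, then $N_{ij}$ is a single vector, perpendicular to that edge or direction.
\end{itemize}

\subsection{Disjointness of the bars}

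\begin{lemma}\label{L-4-1}
There is $\gamma>0$ with the following property. If $0<\eta\leq\gamma$, $H\in\cB_\eta$ and $d(P(H),P^0)\leq\gamma$, then for every test measure the bars of $H$ with respect to $\cB_\eta$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose not. By~\eqref{E-3-4}, there are numbers $\eta_k\to0$, arrangements $H^k\in\cB_{\eta_k}$ with $P(H^k)\to P^0$, test measures, and points $z^k$ such that $z^k$ lies in the gap of a jammed pair, and also in a side or a jammed gap belonging to a different line. Pass to a subsequence so that $H^k\to H^0$ with $P(H^0)=P^0$, and $z^k\to z$ in the compactified plane. We may assume that the indices involved, the list of jammed pairs, and the senses of their rotations~\eqref{E-3-3} do not depend on $k$. We omit $k$ from $\eta_k$ and from the data of $H^k$, and mark the data of $H^0$ by a superscript $0$.

Let $\Sigma=\{l:z\in\widehat C_l\}$. For $l\in\Sigma$, let $M_l$ be the set of $m\neq l$ such that $m\in\Sigma$ or $\{l,m\}$ is jammed, and put
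\[
Q_l^*=\bigcap\nolimits_{m\in M_l}\{a_{lm}>0\}.
\]
These sets are pairwise disjoint, and $Q_l^*\supset Q_l(H^k)$.

\smallskip
\noindent\emph{Claim. Suppose that $z^k$ lies in the gap of the jammed pair $\{i,j\}$. After possibly exchanging $i$ and $j$ and passing to a subsequence, $i\in\Sigma$ and $Q_i^*$ contains an open half-disc with center $z^k$ and diameter on $L_{ij}$.}
\smallskip

The claim implies the lemma. Indeed, the second line through $z^k$ also bounds a half-disc with center $z^k$ in some $Q_l^*$. For a gap this is the claim, and for a side it follows from \textbf{(f1)}. The two half-discs overlap, so $l=i$. But $Q_i^*$ lies on one side of $L_{ij}$, whereas the second half-disc does not.

We prove the claim. After a reflection we may assume that the rotation~\eqref{E-3-3} of $\{i,j\}$ is counterclockwise. Then $e_{ij}$ precedes $z^k$ in the direction $\tau_{ij}$, and $u_{ij}=\Rot_\eta u$, where $u=u_{ij}^0$ is the counterclockwise endpoint of $N_{ij}$. These statements remain true when $i$ and $j$ are exchanged. Put $\tau=\tau^0_{ij}$, and order the line $\ell=L^0_{ij}$ by $\tau$. Choose points $y^k\in e_{ij}$, and assume that $y^k\to y$ in the compactified plane.

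For an index $m\neq i$ and a point $x\in L_{ij}$ after $y^k$, consider the condition
\begin{equation}\label{E-4-1}
a_{im}(x)>0\quad\text{or}\quad a_{im}=a_{ij}.
\end{equation}
It suffices to show that $i\in\Sigma$ and that~\eqref{E-4-1} holds at $x=z^k$ for all $m\in M_i$. We first observe that
\begin{equation}\label{E-4-2}
\eqref{E-4-1}\text{ holds whenever }u_{im}=\Rot_{-\phi}u_{ij}\text{ with }0\leq\phi<\pi.
\end{equation}
Indeed, $a_{im}$ then has slope $\sin\phi\geq0$ in the direction $\tau_{ij}$, and $a_{im}(y^k)\geq0$. So it is positive after $y^k$ unless it vanishes on $L_{ij}$.

\smallskip
\emph{Step 1: the case $y=-\tau$.} Here $-\tau$ is a recession direction of $C_i$. Let $m$ be an index with $\dist(u_{im},u^0_{im})\leq\eta$ for all $k$. We show that, for some constant $R$ and all large $k$, condition~\eqref{E-4-1} holds at every $x\in L_{ij}$ after $y^k$ with $\langle\tau_{ij},x\rangle\leq-R$.

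Since $a^0_{im}>0$ on $P_i^0$, we have $\langle u^0_{im},\tau\rangle\geq0$. If this number is positive, then $a_{im}$ grows at a definite rate in the direction $-\tau_{ij}$, and the assertion is clear. If $u^0_{im}=u$, then~\eqref{E-4-2} applies with $\phi\leq2\eta$. If $u^0_{im}=-u$, then $a^0_{im}$ is a positive constant on $\ell$. For large $k$, the function $a_{im}$ is then positive at the point of $L_{ij}$ nearest the origin. It is nonnegative at $y^k$, so it is positive between these points.

By \textbf{(f3)}, this applies to every $m$ for which $P_m^0$ shares an edge with $P_i^0$. In the limit, all the corresponding functions $a^0_{im}$ are nonnegative on a ray of $\ell$ with direction $-\tau$. The line $\ell$ meets $\Omega$, and $-\tau$ is a recession direction of $\Omega$, so we may take this ray inside $\Omega$. Thus
\begin{equation}\label{E-4-3}
\text{if $y=-\tau$, then $C_i$ contains a ray of $\ell$ with direction $-\tau$.}
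\end{equation}

\smallskip
\emph{Step 2: $z$ lies at infinity.} Then $z=\pm\tau$, and by symmetry we may assume $z=-\tau$. Since $y^k$ precedes $z^k$, we have $y=-\tau$ and $i\in\Sigma$. Every $m\in M_i$ satisfies $\dist(u_{im},u^0_{im})\leq\eta$. For $m\in\Sigma$ this follows from \textbf{(f3)}, and for a jammed pair we have $u_{im}=\Rot_{\pm\eta}u^0_{im}$. Step~1 now gives~\eqref{E-4-1} at $z^k$.

\smallskip
\emph{Step 3: $z$ is finite.} Put $J_i=C_i\cap\ell$ and $J_j=C_j\cap\ell$. By \textbf{(f1)} if $y$ is finite, and by~\eqref{E-4-3} otherwise, $J_i$ is nonempty and $\inf J_i\leq z$. By symmetry, $J_j$ is nonempty and $z\leq\sup J_j$. Since $i$ and $j$ touch, these intervals meet. Indeed, a common point of $C_i$ and $C_j$ lies on $\ell$, and a common recession direction is parallel to $\ell$.

We show that $\sup J_i>\inf J_j$. Otherwise both equal a finite point $v$. The points of $\ell$ just after $v$ then violate an inequality $a^0_{im}\geq0$ or lie outside $\overline\Omega$. In either case $C_i$ has an outer normal $u'$ at $v$ with $\langle u',\tau\rangle>0$. In the second case any outer normal of $\Omega$ at $v$ serves, because $\ell$ meets $\Omega$. Hence $\Rot_\phi u$ is an outer normal of $C_i$ at $v$ for small $\phi>0$. By symmetry, $-\Rot_\phi u$ is an outer normal of $C_j$ at $v$. So $\Rot_\phi u\in N_{ij}$, contrary to the choice of $u$.

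It follows that $z<\sup J_i$ or $z>\inf J_j$. By symmetry we assume the former. Then $i\in\Sigma$, and $C_i$ contains a segment leaving $z$ in the direction $\tau$. The outer unit normals of $C_i$ at $z$ therefore form an arc
\[
N=\{\Rot_{-\phi}u:0\leq\phi\leq\phi_0\},\qquad\phi_0<\pi.
\]
Let $m\in M_i$. If $a^0_{im}(z)>0$, then~\eqref{E-4-1} holds at $z^k$ for large $k$. Otherwise $u^0_{im}\in N$, and $\dist(u_{im},N)\leq\eta$. For $m\in\Sigma$ this follows from \textbf{(f2)}, and for a jammed pair from $u_{im}=\Rot_{\pm\eta}u^0_{im}$. Hence $u_{im}=\Rot_{-\phi}u_{ij}$ with $0\leq\phi\leq\phi_0+2\eta<\pi$, and~\eqref{E-4-2} applies. The claim follows.
\end{proof}

\subsection{Rigidity under parallel motions}

Within a fixed combinatorial type, tilings with given edge directions and tile orientations are determined by their areas. This is due to Wimer, Koren and Cederbaum~\cite{WKC} for rectangles and to Kenyon~\cite{Kenyon} for nondegenerate convex tilings. We need a local version for an arbitrary measure, in which the combinatorial type may change. We prove it by a discrete maximum principle; compare the use of such principles for tilings by Kenyon and Sheffield~\cite{KS}.

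\begin{lemma}\label{L-4-2}
There is $\gamma>0$ with the following property. If $H\in\cB_0$, and $P(H)$ is a partition with the same masses as $P^0$ and with $d(P(H),P^0)\leq\gamma$, then $P(H)=P^0$.
\end{lemma}

\begin{proof}
Suppose that $H^k\in\cB_0$ give partitions $P^k\neq P^0$ with the same masses as $P^0$, and that $P^k\to P^0$. Pass to a subsequence so that $H^k\to H^0$, the incidences among cells, edges and vertices of $P^k$ do not depend on $k$, and each vertex $x$ of $P^k$ converges to a point $x^0$ of the compactified plane. We take $k$ large and omit it from the notation. Each $x^0$ is finite. Otherwise \textbf{(f1)} and \textbf{(f3)} would make all edges at $x$ parallel, although there are at least three of them.

\smallskip
\emph{Step 1: comparing edges.} Let $e$ be the edge between $P_i$ and $P_j$, oriented by $\tau_{ij}$. It is the part of $L_{ij}\cap\Omega$ after its initial vertex $x$ and before its terminal vertex $y$. Here and below, a condition or term involving a vertex is omitted if that end of $e$ is not a vertex. By \textbf{(f1)}, $i$ and $j$ touch, so $u_{ij}\in N_{ij}$. Hence some parallel line
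\[
L_e^*=\{\langle u_{ij},\cdot\rangle=h_{ij}-\beta_e\}
\]
separates $P_i^0$ from $P_j^0$. By \textbf{(f2)} it passes through $x^0$ and $y^0$. In particular,
\begin{equation}\label{E-4-4}
\beta_e=\langle u_{ij},x-x^0\rangle=\langle\tau_{ij},\Rot_{\pi/2}(x-x^0)\rangle.
\end{equation}
Let $e^*$ be the part of $L_e^*\cap\Omega$ after $x^0$ and before $y^0$. We assert that $e^*$ is the edge between $P_i^0$ and $P_j^0$ if there is one, and is empty otherwise.

Let $e^0$ be the part of $L^0_{ij}\cap\Omega$ after $x^0$ and before $y^0$. Apart from its ends, it is the limit of $e$, so it lies in $C_i\cap C_j$. Conversely, near a point of an edge of $P^0$, exactly the two corresponding cells of $P^k$ occur for large $k$. So every edge of $P^0$ is the limit of the corresponding edge of $P^k$. If $e^0\neq\emptyset$, it is therefore the edge between $P_i^0$ and $P_j^0$, and $L_e^*=L^0_{ij}$ and $e^*=e^0$. If $e^0=\emptyset$, there are two possibilities. Either $e$ has two vertices and $x^0=y^0$. Or $e$ has one vertex, its limit lies on $\partial\Omega$, and the limit direction of $e$ from that vertex points out of $\Omega$ along the chord $L^0_{ij}\cap\Omega$. In the second case nearby directions also point out of $\Omega$. In both cases $e^*=\emptyset$. This proves the assertion. Together with~\eqref{E-4-4}, it shows that $\beta_e\to0$.

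\smallskip
\emph{Step 2: the flux.} Let $S_e$ be the part of $\Omega$ that lies strictly between $L_{ij}$ and $L^*_e$, after the segment $[x^0,x]$ and before the segment $[y^0,y]$. This is an open set, and it is nonempty exactly when $\beta_e\neq0$. Inside $\Omega$, the oriented boundary of $\sgn(\beta_e)S_e$ is the chain
\[
e-e^*+[x^0,x]-[y^0,y].
\]
Sum over the edges of $P_i$, oriented with $P_i$ on their left. The connecting segments cancel, and by Step~1 what remains is $\partial P_i-\partial P_i^0$ inside $\Omega$. Therefore
\begin{equation}\label{E-4-5}
\mathbf 1_{P_i}-\mathbf 1_{P_i^0}=\sum\nolimits_e\sgn(\beta_e)\mathbf 1_{S_e}
\end{equation}
in $\Omega$, off finitely many lines. Indeed, the two sides have the same jumps, and both vanish near a fixed point of $P_i^0$ for large $k$.

Put $\Phi(e)=\sgn(\beta_e)\mu(S_e)$. This number has the sign of $\beta_e$, and it changes sign when $e$ is reversed. Since $\mu(P_i)=\mu(P_i^0)$, equation~\eqref{E-4-5} shows that $\Phi$ sums to zero around each cell. Regard the edges as a graph in the sphere $\Omega\cup\{\infty\}$, with all ends that are not vertices attached to $\infty$. Every simple cycle bounds a union of cells. Hence there is a function $\psi$ on the vertices and on $\infty$ such that $\Phi(e)$ is the increment of $\psi$ along $e$.

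\smallskip
\emph{Step 3: the maximum principle.} Since $P\neq P^0$, equation~\eqref{E-4-5} shows that $\psi$ is nonconstant on some component of the graph. On that component, the maximum or the minimum of $\psi$ is not attained at $\infty$. Let $A\subset\Omega$ be the set of vertices where this extremum is attained, and let $x$ be an extreme point of the convex hull of $A$.

The numbers $\beta_e$ have the same weak sign for all edges $e$ leaving $x$. If $x=x^0$, they all vanish by~\eqref{E-4-4}. If $x\neq x^0$, then~\eqref{E-4-4} shows that these edges lie in a closed half-plane bounded by the line through $x$ and $x^0$. As the angles at $x$ are at most $\pi$, two of the edges leave $x$ in opposite directions along this line, and $\beta_e=0$ for both. In either case, the edges at $x$ with $\Phi(e)=0$ do not lie in an open half-plane whose boundary passes through $x$. Their other ends belong to $A$. This contradicts the choice of $x$.
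\end{proof}

\subsection{Constructing controlled ascents}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-1-7}}]
By Proposition~\ref{P-3-7}, only \textbf{(a3)} remains. Let $z=(P^0,t^0)\in Z$ and $\varepsilon>0$. Choose $\gamma<\min(\varepsilon,1)/2$ for which Lemmas~\ref{L-4-1} and~\ref{L-4-2} hold. There is $\eta\in(0,\gamma]$ such that no $(H,t)\in\cB_\eta\times T$ satisfies
\begin{equation}\label{E-4-6}
f(H,t)\geq1-\eta,\qquad|t-t^0|\leq\eta,\qquad d(P(H),P^0)=\gamma.
\end{equation}
Otherwise we could let $\eta\to0$ and use \textbf{(a1)}. This would give $H\in\cB_0$ for which $P(H)$ is a partition with masses $t^0$ at distance $\gamma$ from $P^0$, contrary to Lemma~\ref{L-4-2}.

By Lemma~\ref{L-3-1}$(ii)$, the point $z$ has a neighborhood $U$ such that every $(H,t)\in\pi^{-1}(U)$ satisfies
\[
H\in\cB_\eta,\qquad f(H,t)>1-\eta/2,\qquad|t-t^0|<\eta,\qquad d(P(H),P^0)<\gamma.
\]
Let $0<\delta<\eta/2$, and choose a test measure with $|f-f_\nu|\leq\delta/2$. Consider the compact set
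\[
A=\big\{(H,t)\in\cB_\eta\times T:\ d(P(H),P^0)\leq\gamma,\ \ 1/4\leq f_\nu(H,t)\leq1-\delta/2\big\}.
\]
By Lemma~\ref{L-4-1} and Proposition~\ref{P-3-5}, there is an admissible expansive vector at each of its points. Take the flow and the constant $c$ from Lemma~\ref{L-3-6}.

Along the forward orbit of a point $w\in\pi^{-1}(U)$, the arrangement stays in $\cB_\eta$, the coordinate $t$ is fixed, and $f\geq f(w)-\delta>1-\eta$. Since~\eqref{E-4-6} is impossible, $d(P(H),P^0)$ stays below $\gamma$. So the orbit remains in $\pi^{-1}B(z,\varepsilon)$, and it lies in $A$ as long as $f_\nu\leq1-\delta/2$. At time $1/c$ we therefore have $f\geq1-\delta$. This is the required $\delta$-ascent, and $U$ does not depend on $\delta$.
\end{proof}

\section{Spaces of convex partitions}\label{S-5}

A separating line for two cells that meet in one point need not be unique, and we do not try to choose it continuously. An approximate choice is enough.

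\begin{lemma}\label{L-5-1}
In the setting of Theorem~\ref{T-1-7}, there is an approximate section of the form $\sigma(P,\alpha)=(H_\alpha(P),\mass(P))$.
\end{lemma}

\begin{proof}
For each $P'\in Z$, choose an arrangement $(a_{ij}^{P'})$ that defines $P'$. Take a locally finite partition of unity $(\chi_{P'})$ on $Z\times(0,1]$ subordinate to the open sets $\{(P,\alpha):d(P,P')<\alpha\}$. Put
\[
\tilde a_{ij}(P,\alpha)=\sum\nolimits_{P'}\chi_{P'}(P,\alpha)\,a_{ij}^{P'}.
\]
Suppose that $(P^k,\alpha_k)\to(P,0)$. Let $A_{ij}$ be the compact set of affine functions with unit gradient that are positive on $P_i$ and negative on $P_j$. By Lemma~\ref{L-3-1}$(ii)$, the functions that occur in $\tilde a_{ij}(P^k,\alpha_k)$ approach $A_{ij}$ uniformly. So $\tilde a_{ij}(P^k,\alpha_k)$ approaches the convex hull of $A_{ij}$. This hull is compact, and its elements are still positive on $P_i$ and negative on $P_j$.

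Since $Z$ is compact, it follows that for small $\alpha$ the functions $\tilde a_{ij}(P,\alpha)$ are nonconstant. After normalization they define $H_\alpha(P)\in X$, and $P(H_\alpha(P))\to P$ uniformly as $\alpha\to0$. It remains to rescale $\alpha$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-1-2}}]
Let $T\subset\Delta$ be a point or a closed simplex. By Theorem~\ref{T-1-7} and Lemmas~\ref{L-3-1} and~\ref{L-5-1}, the hypotheses of Theorem~\ref{T-1-6}$(iii)$ hold. Thus $\mass^{-1}(T)$ is a compact ANR, and $b\colon\mass^{-1}(T)\to F(\R^2,n)$ is a homotopy equivalence. Now take $T=\{t\}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-1-3}}]
Choose an increasing sequence of closed simplices $T$ whose interiors exhaust $\Delta$. The interiors of the sets $\mass^{-1}(T)$ exhaust $\cC(\Omega,n)$. By the preceding proof, this space is locally an ANR, hence an ANR. Each compact subset lies in some $\mass^{-1}(T)$, so $b$ is a weak homotopy equivalence. Whitehead's theorem gives $(i)$.

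For $(ii)$, fix such a simplex $T$, and let $r$ be as in Theorem~\ref{T-1-6}. For $P\in\mass^{-1}(T)$ and $t\in T$, put $\alpha=|t-\mass(P)|$ and
\[
\Lambda_0(P,t)=\begin{cases}r(H_\alpha(P),t),&\alpha>0,\\ P,&\alpha=0.\end{cases}
\]
This is defined when $\alpha$ is less than a fixed positive constant. It is continuous at $\alpha=0$, by \textbf{(a1)} and because $r=\pi$ on $W_1$. By Remark~\ref{R-2-2}, $\Lambda_0(P,t)$ has masses $t$.

For arbitrary $t\in T$, divide the segment from $\mass(P)$ to $t$ into a fixed large number of equal parts, and apply $\Lambda_0$ successively. We obtain a continuous map $\Lambda\colon\mass^{-1}(T)\times T\to\mass^{-1}(T)$ with
\begin{equation}\label{E-5-1}
\mass(\Lambda(P,t))=t,\qquad\Lambda(P,\mass(P))=P.
\end{equation}
A homotopy $t_\lambda$ in $T$ with initial lift $P$ is lifted by $\Lambda(P,t_\lambda)$. So $\mass$ is a Hurewicz fibration over the interior of each $T$. A map that is a fibration over each member of an open cover of a paracompact base is a fibration~\cite{Hurewicz}. This proves $(ii)$.
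\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{C-1-8}}]
The space $F(\R^2,n)$ is aspherical, with the pure braid group as fundamental group~\cite{FN}, and it has the stated Poincar\'e polynomial~\cite{Arnold}. This gives the first assertion.

The group $\mathfrak S_n$ acts freely on the connected ANRs $\cE_n(\mu)$ and $F(\R^2,n)$, so both quotients are ANRs. By the exact sequences of the two coverings, $b$ induces a homotopy equivalence of the quotients. Its homotopy inverse and the homotopies lift equivariantly.

Finally, let $x\in F(\R^2,n)$ and $y=b(\operatorname{pow}(x))$. The $i$-th and $j$-th cells of a power diagram are separated by a line perpendicular to $x_i-x_j$, and $\langle y_i-y_j,x_i-x_j\rangle>0$. So the linear homotopy from $x$ to $y$ stays in $F(\R^2,n)$. Thus $b\circ\operatorname{pow}$ is equivariantly homotopic to the identity, and $\operatorname{pow}$ is an equivariant homotopy inverse of $b$.
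\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{C-1-9}}]
Choose a closed simplex $T\subset\Delta$ that contains the given path. The space $\mass^{-1}(T)$ is path-connected, so it contains a path $P(\lambda)$ from $P$ to $P'$. By~\eqref{E-5-1}, the path $\Lambda(P(\lambda),t(\lambda))$ has the required endpoints and masses.
\end{proof}

\section{Questions}\label{S-6}

We close with three problems that our arguments do not settle.

1. \emph{Is the space of partitions of the round $2$-sphere into $n$ convex pieces of equal area homotopy equivalent to the configuration space of the sphere?} Lemmas~\ref{L-3-4} and~\ref{L-4-2} use extreme points and parallel lines, so both would need substitutes.

2. \emph{For $\Omega=\R^2$, is the mass map a locally trivial bundle?} One may also ask whether the homeomorphism type of $\cE(\mu,t)$ is then independent of $\mu$.

3. \emph{How many changes of combinatorial type are needed to join two equal-area partitions of a convex polygon?} The paths in Corollary~\ref{C-1-9} come from a limiting process, which gives no bound.

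\section{Appendix}\label{S-7}

The first lemma below is an instance of a uniform convergence theorem of Ranga Rao~\cite{Rao}. We include the short argument.

\begin{proof}[\textbf{Proof of Lemma~\ref{L-3-2}}]
There are test measures $\nu_k$ that converge weakly to $\mu$. To obtain them, approximate $\mu$ by a finitely supported measure in $\Omega$ and replace its atoms by narrow continuous bumps. Then add a small multiple of $\dist(x,\R^2\setminus K)$, where $K\subset\Omega$ is a bounded open convex set that contains the bumps, and normalize.

The numbers $t_i$ are bounded below on $T$. So it suffices to show that every sequence $H^k$ has a subsequence along which $\nu_k(Q_i(H^k))-\mu(Q_i(H^k))\to0$. We may assume that $u_{ij}^k\to u_{ij}$ and $h_{ij}^k\to h_{ij}\in[-\infty,\infty]$. Put
\[
Q^\epsilon=\bigcap\nolimits_{j\neq i}\{x:\langle u_{ij},x\rangle<h_{ij}+\epsilon\}.
\]
For $\epsilon>0$ and any disc $D$, we have $Q^{-\epsilon}\cap D\subset Q_i(H^k)\cap D\subset Q^{\epsilon}$ for large $k$. Since $\mu$ vanishes on lines, $\nu_k(Q^{\pm\epsilon})\to\mu(Q^{\pm\epsilon})$, and $\mu(Q^{\pm\epsilon})\to\mu(Q^0)$ as $\epsilon\to0$. The measures are uniformly tight. Hence $\nu_k(Q_i(H^k))$ and $\mu(Q_i(H^k))$ both tend to $\mu(Q^0)$.
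\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{L-3-3}}]
Let $H_\lambda$ be a smooth curve with $H_0=H$ and initial velocity $\xi$. We work in a large disc that contains $\overline K$. There, the symmetric difference of $Q_i(H_\lambda)$ and $Q_i(H)$ lies within $O(\lambda)$ of the lines $L_{ij}$. Its part within distance $\epsilon$ of the corners of $Q_i(H)$ therefore has area $O(\epsilon\lambda)$.

Along the rest of a boundary segment of $Q_i(H)$, use a coordinate $x$ on the segment and an outer normal coordinate $y$. For small $\lambda>0$, the set $Q_i(H_\lambda)$ is given there by
\[
y<\lambda\min\nolimits_j\xi_{ij}(x)+O(\lambda^2),
\]
where $j$ runs over the indices for which $L_{ij}$ contains the segment. Integrate the continuous density $\rho$, divide by $\lambda$, and let first $\lambda$ and then $\epsilon$ tend to $0$. This gives the formula for the right derivative.

Concavity and homogeneity are clear. Suppose that $(H^k,\xi^k)\to(H,\xi)$. After passing to a subsequence, each boundary segment of $Q_i(H^k)$ in the disc lies on the lines $L^k_{ij}$ for a fixed set of indices $j$, and converges to a segment or a point. By convexity, the limits cover the part of $\partial Q_i(H)$ in the open disc and overlap only at their ends. On each limit, $a_{ij}$ vanishes for the same indices $j$, and possibly for others. A minimum over more indices is no larger, so $\liminf D_i(H^k,\xi^k)\geq D_i(H,\xi)$.
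\end{proof}

\end{document}
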